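\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\title{Blow-Nash equivalence is undecidable in five variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14B05; Secondary 03D35, 14P20, 32S15, 57K45.}
\keywords{Blow-Nash equivalence, blow-analytic equivalence, virtual Poincar\'e polynomial, knotted surfaces, undecidability}

\begin{document}

\begin{abstract}
We prove that no algorithm decides the blow-Nash equivalence, or the blow-analytic equivalence, of polynomial germs in $n\geq 5$ variables. This remains true for homogeneous polynomials with an isolated singularity and with equal zeta functions. The problem is also undecidable for quartic forms in an arbitrary number of variables and, in $n\geq 6$ variables, for germs that are topologically equivalent to a coordinate function.
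\end{abstract}

\maketitle

The blow-analytic equivalence of T.-C. Kuo \cite{Kuo} is finer than topological equivalence, and yet a family of isolated real singularities meets locally only finitely many classes. Its semi-algebraic version, the blow-Nash equivalence, has the same property \cite{F1}. The absence of moduli raises the problem of describing the classes by discrete data that can be computed from an equation.

This problem has been solved in several cases. S. Koike and A. Parusi\'nski proved that the blow-analytic class of a germ in two variables is characterised by its real tree model \cite{KP}. In any number of variables, the zeta functions built from the virtual Poincar\'e polynomial of spaces of arcs classify the simple germs \cite{F2} and the Brieskorn polynomials \cite{C2} under blow-Nash equivalence. For general germs in more than two variables we know of no complete invariant in the literature.

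We show here that, from five variables on, a computable complete invariant does not exist. Theorem \ref{main} states that both equivalence relations are undecidable for homogeneous polynomials with an isolated singularity in $n\geq5$ variables, even when the two polynomials are known to have the same zeta functions. Theorem \ref{quartic} gives undecidability when the degree is fixed, equal to four, and the number of variables is free. The obstruction in these two statements is topological. Theorem \ref{flat} shows that the problem stays undecidable inside a single topological type, that of a nonsingular germ. Germs in three or four variables, and cubic forms, are not settled by our method.

The closest earlier results belong to topology. A. Nabutovsky used the unrecognisability of spheres of dimension at least five to produce non-recursive functions in real algebraic geometry \cite{N}. With S. Weinberger he proved that the triviality of a knot $S^k\subset S^{k+2}$ is undecidable for $k\geq3$ \cite{NW}; see \cite{GGS} for the corresponding problems on knot groups. A germ in five variables has its link in $S^4$, below the range of these theorems. We reach this dimension by applying Markov's device of redundant relations \cite{Ma} to knotted surfaces of positive genus, using the theory of $1$-handles of \cite{HK,B}.

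Section \ref{def} contains the definitions. In section \ref{hom} we compute the zeta functions of a homogeneous germ and give a criterion for two such germs to be equivalent. In section \ref{pres} we associate a pair of homogeneous germs with a group presentation. The main theorems are stated and proved in sections \ref{class} and \ref{versus}.

\section{Equivalence relations and zeta functions}\label{def}

A map is \emph{arc-analytic} if it sends real analytic arcs to real analytic arcs. We use for the blow-Nash equivalence the description given in \cite{C1}.

\begin{defi}
Let $f,g:(\R^n,0)\to(\R,0)$ be polynomial germs, and assume that $f=g\circ h$ for a germ of homeomorphism $h$ of $(\R^n,0)$.
\begin{enumerate}
\item The germs are \emph{blow-analytically equivalent} if $h$ can be chosen to be induced by an analytic isomorphism between two real modifications of $(\R^n,0)$, in the sense of \cite{Kuo}.
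\item They are \emph{blow-Nash equivalent} if $h$ can be chosen semi-algebraic and arc-analytic, with $|\det dh|$ bounded below by a positive constant wherever it is defined.
\item They are \emph{conically equivalent} if $h$ can be chosen of the form
$$h(x)=|x|\,H(x/|x|),$$
where $H:S^{n-1}\to\R^n\setminus\{0\}$ is an odd Nash map and $H/|H|$ is a diffeomorphism of $S^{n-1}$.
\end{enumerate}
\end{defi}

In the first two cases both $h$ and $h^{-1}$ are arc-analytic, by \cite{KP} and \cite{FKP} respectively.

The third relation is the strongest. Indeed the blowing-up of the origin is the quotient of $S^{n-1}\times\R$ by $(\theta,r)\mapsto(-\theta,-r)$, and $h$ lifts to the Nash automorphism
$$(\theta,r)\longmapsto\bigl(H(\theta)/|H(\theta)|,\ r\,|H(\theta)|\bigr),$$
which preserves the exceptional divisor. Moreover $dh$ is invertible off the origin and homogeneous of degree zero, so $h$ is bi-Lipschitz.

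Let us say that $f$ and $g$ have \emph{homeomorphic zero sets} if a germ of homeomorphism of $(\R^n,0)$ sends $f^{-1}(0)$ onto $g^{-1}(0)$. We call a relation between germs \emph{admissible} if it is implied by conical equivalence and implies that the zero sets are homeomorphic. The blow-Nash, blow-analytic, bi-Lipschitz and topological equivalences are admissible.

The virtual Poincar\'e polynomial is described by the following statement.

\begin{prop}[\cite{MP}]
There is a unique invariant $\beta(X)\in\Z[u]$ of real algebraic varieties which is additive with respect to closed subvarieties and is equal to $\sum_i\dim H_i(X;\Z/2)\,u^i$ when $X$ is compact and nonsingular. It is multiplicative on products.
\end{prop}

For $l\geq1$, consider the polynomial arcs $\gamma(t)$ in $\R^n$ of degree at most $l$ with $\gamma(0)=0$. Let $A_l(f)$ be the set of those for which $f\circ\gamma$ has order $l$. For $\epsilon=\pm1$, let $A_l^\epsilon(f)$ be the subset where the leading coefficient is $\epsilon$. The \emph{zeta functions} of $f$ are the three series
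$$\sum_{l\geq1}\beta(A_l(f))\,u^{-nl}T^l,\qquad \sum_{l\geq1}\beta(A_l^{\pm1}(f))\,u^{-nl}T^l.$$
They are invariant under blow-Nash equivalence \cite{F1,C1}.

The polynomials given to an algorithm always have rational coefficients. We use freely Tarski's theorem that the first order theory of the real field is decidable.

\section{Homogeneous case}\label{hom}

By a \emph{regular form} we mean a real homogeneous polynomial $f$ of even degree $d\geq2$ in $n\geq3$ variables such that $\nabla f\neq0$ on $\R^n\setminus\{0\}$. Its sign is well defined on the real projective space $\PP^{n-1}$. The algebraic sets
$$Z_f=\{f=0\}\subset\PP^{n-1},\qquad M_f^\epsilon=\{f(x)=\epsilon x_0^d\}\subset\PP^n$$
are compact and nonsingular.

\begin{prop}\label{zeta}
The zeta functions of a regular form $f$ depend only on $n$, $d$ and the mod $2$ Betti numbers of $Z_f$, $M_f^{+1}$ and $M_f^{-1}$.
\end{prop}

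\begin{proof}
We decompose the spaces of arcs according to the first nonzero coefficient, as is done for quadratic forms in \cite{F2}. Write
$$\gamma(t)=t^i(a+b_1t+\cdots+b_{l-i}t^{l-i}),\qquad a\neq0.$$
Then $f\circ\gamma$ is divisible by $t^{id}$. If $id=l$, the arc belongs to $A_l^\epsilon(f)$ exactly when $f(a)=\epsilon$.

If $id<l$, we need $f(a)=0$ and $l-id$ further equations. The $j$-th of them prescribes $\nabla f(a)\cdot b_j$ in terms of $a,b_1,\ldots,b_{j-1}$. We partition the set of possible $a$ according to the first nonzero partial derivative of $f$. On each part, every equation eliminates one coordinate. Therefore
$$\beta(A_l^\epsilon(f))=\sum_{id=l}u^{n(l-i)}\beta(\{f=\epsilon\})+(u-1)\beta(Z_f)\sum_{id<l}u^{n(l-i)-(l-id)},$$
with $i\geq1$ in both sums. Here $\beta(\{f=\epsilon\})=\beta(M_f^\epsilon)-\beta(Z_f)$.

For $A_l(f)$, replace $\beta(\{f=\epsilon\})$ by $u^n-1-(u-1)\beta(Z_f)$ and multiply the second term by $u-1$.
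\end{proof}

It goes back to \cite{Kuo0} that a family of homogeneous germs with an isolated singularity becomes trivial after one blowing-up. We need a version in which the two forms are not assumed to be joined by such a family.

\begin{prop}\label{conical}
Let $f$ and $g$ be regular forms of the same degree. If a diffeomorphism of $\PP^{n-1}$ sends $\{f\leq0\}$ onto $\{g\leq0\}$, then $f$ and $g$ are conically equivalent.
\end{prop}

\begin{proof}
The two domains have smooth boundaries, so we may take the diffeomorphism to be $C^\infty$. Lift it to an odd diffeomorphism $\varphi$ of $S^{n-1}$. The functions $f$ and $g\circ\varphi$ on the sphere have the same sign and vanish transversally. Their quotient $v=f/(g\circ\varphi)$ is thus smooth, positive and even. The odd map $H_0=v^{1/d}\varphi$ satisfies $g\circ H_0=f$.

Approximate $H_0$ in the $C^1$ topology by an odd polynomial map $P$, and consider the equation in $\lambda$
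$$g\bigl(P(\theta)+\lambda\nabla g(P(\theta))\bigr)=f(\theta),\qquad \theta\in S^{n-1}.$$
At $\lambda=0$ the difference of the two sides is $C^1$-small. The derivative with respect to $\lambda$ is there $|\nabla g(P(\theta))|^2$, which is bounded below independently of the approximation. By the implicit function theorem there is a unique small solution $\lambda(\theta)$. It is Nash and $C^1$-small, and it is even by uniqueness.

The map $H=P+\lambda\,\nabla g(P)$ is then odd, Nash and $C^1$-close to $H_0$. Hence $H/|H|$ is a diffeomorphism. We have $g\circ H=f$ on the sphere, and by homogeneity $g(|x|H(x/|x|))=f(x)$.
\end{proof}

In the other direction we only need the following observation.

\begin{lemma}\label{groups}
If two forms $f$ and $g$ have homeomorphic zero sets, there is a bijection between the components of $S^{n-1}\setminus f^{-1}(0)$ and those of $S^{n-1}\setminus g^{-1}(0)$ under which corresponding components have isomorphic fundamental groups.
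\end{lemma}

\begin{proof}
The homeomorphism $h$ matches the germs of the components of the complements, which are open cones. Let $C$ and $C'$ be two corresponding cones. Write $C_r$ for the intersection of $C$ with the open ball of radius $r$. For suitable radii we have
$$h(C_{r_1})\subset C'_{r_2}\subset h(C_{r_3})\subset C'_{r_4}.$$
The composite of two consecutive inclusions is a homotopy equivalence. So the middle inclusion is both surjective and injective on fundamental groups.
\end{proof}

\section{Germs associated with a group presentation}\label{pres}

\subsection{Wirtinger presentations}

A \emph{Wirtinger presentation} has generators $x_0,\ldots,x_k$ and finitely many relations of the form $x_j=wx_iw^{-1}$, where $w$ is a word in the generators and $i=j$ is allowed. We always require that the graph with vertices $0,\ldots,k$ and one edge $ij$ for each relation be connected. The group then has abelianisation $\Z$.

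The next lemma is a variant of results of \cite{NW,GGS}. We include a proof for the precise form that we use.

\begin{lemma}\label{wirt}
No algorithm decides whether a Wirtinger presentation defines an infinite cyclic group.
\end{lemma}

\begin{proof}
We use the Adian--Rabin construction in the following form \cite[Lemma 3.6]{Mi}. From a finitely presented group $K$ and a word $w$, one can write down a finite presentation of a group $L$ which is the normal closure of $w$, and which contains $K$ if $w\neq1$ in $K$. Take $K$ with unsolvable word problem. Then the triviality of $L$ is undecidable. Since abelianisations are computable, it remains undecidable among those $L$ that are perfect.

Assume that $L$ is perfect and put $x_0=(w,1)\in L\times\Z$. The normal closure of $x_0$ contains the commutators $[w,a]$ for $a\in L$. The quotient of $L$ by these commutators is cyclic and perfect, hence trivial. It follows that $x_0$ normally generates $L\times\Z$. This group therefore has a presentation
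$$\langle x_0,\ldots,x_k\mid x_i=w_ix_0w_i^{-1}\ (1\leq i\leq k),\ \ s_1=\cdots=s_q=1\rangle,$$
where the $w_i$ and $s_j$ are words in the generators. We find a presentation of this shape by enumerating Tietze transformations.

Replace the relations $s_j=1$ by the relations $x_i=s_jx_is_j^{-1}$, for all $i$ and $j$. We obtain a Wirtinger presentation of a central extension $G$ of $L\times\Z$. If $L$ is trivial, then $G$ is a central extension of a cyclic group. It is therefore abelian, and $G\cong\Z$. Conversely, if $G\cong\Z$, then its perfect quotient $L$ is trivial.
\end{proof}

\subsection{Ribbon submanifolds}

Fix $m\geq4$ and let $\Sigma\subset\R^m$ be a closed oriented submanifold of codimension two. We call $\pi_1(\R^m\setminus\Sigma)$ the \emph{group} of $\Sigma$.

A \emph{cord} is an embedded arc that meets $\Sigma$ only at its two ends, and normally. Thicken it to an oriented band $[0,1]\times D^{m-2}$ which meets $\Sigma$ in the two discs $\{0,1\}\times D^{m-2}$ and induces on them the orientation opposite to that of $\Sigma$. \emph{Tubing} along the cord consists in replacing these discs by $[0,1]\times S^{m-3}$ and rounding the corners.

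A thin band is determined up to isotopy by its unit normal field along the cord. This field is a path in $S^{m-2}$ whose ends are prescribed by the orientations. Since $S^{m-2}$ is simply connected, the result of tubing depends up to isotopy only on the isotopy class of the cord.

For $m=4$ the following facts are in \cite{HK,B}. The proof is the same in all dimensions.

\begin{lemma}\label{tube}\leavevmode
\begin{enumerate}
\item Tubing replaces the group of $\Sigma$ by the quotient in which the two meridians at the ends of the cord, compared along the cord, are identified.
\item If $\Sigma$ is connected with group $\Z$, then all cords give isotopic submanifolds. These are again connected with group $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B$ be a ball which is a small neighbourhood of the cord, and let $\Sigma'$ be the tubed submanifold. The group $\pi_1(\partial B\setminus\Sigma)$ is free on the two meridians and maps isomorphically to $\pi_1(B\setminus\Sigma)$. On the other hand $\Sigma'\cap B$ is a connected hypersurface of an equatorial hyperplane of $B$. Hence $\pi_1(B\setminus\Sigma')\cong\Z$, and the two meridians have the same image, a generator. We conclude by van Kampen's theorem.

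(2) Let $E$ be the complement of an open tubular neighbourhood of $\Sigma$. Its boundary is connected, and $\pi_1(\partial E)\to\pi_1(E)$ is onto because a meridian generates $\pi_1(E)$. Any two paths in $E$ with ends on $\partial E$ are therefore homotopic through such paths. As $m\geq4$, a homotopy in general position is an isotopy, along which the two ends lie over distinct points of $\Sigma$. So all cords are isotopic. The last assertion follows from (1).
\end{proof}

Let $\mathcal P$ be a Wirtinger presentation of a group $G$, with generators $x_0,\ldots,x_k$ and $r$ relations. In a hyperplane of $\R^m$, take $k+1$ disjoint round balls with aligned centres. Let $O=O_0\cup\cdots\cup O_k$ be the union of their oriented boundaries. The group of $O$ is free on the meridians, which we identify with $x_0,\ldots,x_k$.

Let $e_1,\ldots,e_k$ be the straight cords joining consecutive spheres. For each relation $x_j=wx_iw^{-1}$, choose a cord from $O_j$ to $O_i$ which represents $w$. By general position these cords $c_1,\ldots,c_r$ can be taken disjoint from each other and from the $e_i$. Tubing $O$ along $c_1,\ldots,c_r$ gives a connected submanifold $\Sigma_0$ with group $G$. This is the classical ribbon construction \cite{Y}.

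We now add $k$ further tubes to $\Sigma_0$, each realising the redundant relation $x_0=x_0$. Denote the result by $\Sigma(\mathcal P)$. Denote by $U_r$ the submanifold obtained by tubing a round sphere $r$ times. It is well defined up to isotopy by Lemma \ref{tube}.

\begin{prop}\label{ribbon}
The submanifold $\Sigma(\mathcal P)$ has group $G$ and is diffeomorphic to $U_r$. If $G\cong\Z$, it is isotopic to $U_r$ in $\R^m$.
\end{prop}

\begin{proof}
The group is given by Lemma \ref{tube}(1). As an abstract manifold, $\Sigma(\mathcal P)$ is connected and is obtained from $k+1$ spheres by $k+r$ oriented tubings. It is thus the connected sum of $r$ copies of $S^1\times S^{m-3}$, and so is $U_r$.

Assume $G\cong\Z$. By Lemma \ref{tube}(2), applied $k$ times, $\Sigma(\mathcal P)$ is isotopic to the result of tubing $\Sigma_0$ along $e_1,\ldots,e_k$. This is $O$ tubed along all the $c_j$ and all the $e_i$. The cords are disjoint, so we may tube along the $e_i$ first. This produces an unknotted sphere. The remaining $r$ tubings produce $U_r$, again by Lemma \ref{tube}(2).
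\end{proof}

\subsection{Forms associated with a ribbon submanifold}

Put $n=m+1$ and regard $\R^m$ as an affine chart of $\PP^m$. A regular form $f$ in $n$ variables \emph{represents} a closed submanifold $\Sigma\subset\R^m$ if $\{f\leq0\}\subset\PP^m$ is a closed tubular neighbourhood of $\Sigma$ contained in $\R^m$.

\begin{lemma}\label{effective}
There is an algorithm which, given $\mathcal P$, produces regular forms $f_{\mathcal P}$ and $g_{\mathcal P}$ of the same degree, with rational coefficients, that represent $\Sigma(\mathcal P)$ and $U_r$ respectively. We may require their complexifications to have an isolated singularity.
\end{lemma}

\begin{proof}
The construction of $\Sigma=\Sigma(\mathcal P)$, and likewise that of $U_r$, can be carried out with semi-algebraic data. One reads rational polygonal cords off the relations, rounds them into piecewise polynomial arcs, and uses piecewise polynomial normal fields and rounding profiles, all of a fixed high differentiability class. Every requirement of general position or of thinness is a first order condition, and is met after finitely many trials. We obtain $\Sigma$ as a $C^3$ semi-algebraic submanifold, given by an explicit formula.

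In the same way we find a rational $\delta>0$ such that the normal exponential map of $\Sigma$ is an embedding up to radius $3\delta$. Put $\rho=\dist(\cdot,\Sigma)$. For a form $f$ of even degree $d$, let $p=f/|x|^d$, a function on $\PP^m$. Consider the conditions
\begin{itemize}
\item $p<0$ on $\{\rho\leq\delta\}$;
\item $p>0$ on $\PP^m\setminus\{\rho<2\delta\}$;
\item $\nabla p\cdot\nabla\rho>0$ on $\{\delta\leq\rho\leq2\delta\}$.
\end{itemize}
They are decidable. They imply that $p$ has exactly one zero, a simple one, on each normal segment of length $2\delta$. So $f$ is regular and represents $\Sigma$.

These conditions on $p$ are open in the $C^1$ topology and are satisfied by some $C^1$ function. Even polynomials are $C^1$-dense among even functions on the sphere, and each of them is the restriction of a form of even degree. Hence some form satisfies the conditions. Multiplication by $|x|^2$ does not change $p$, so we can give the forms for $\Sigma(\mathcal P)$ and $U_r$ the same degree. A small perturbation makes their coefficients rational and their complex discriminants nonzero. An exhaustive search through pairs of forms therefore terminates.
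\end{proof}

Let $f$ represent a connected oriented submanifold $\Sigma$ of codimension two with group $G$. In the sphere $S^m$, the set $\{f\leq0\}$ consists of a tubular neighbourhood $N\cong\Sigma\times D^2$, contained in an open hemisphere, and of its antipodal image $-N$. The set
$$W_f=\{f\geq0\}\cap S^m$$
is the connected sum of two copies of the exterior of $\Sigma$ in $S^m$. In particular
\begin{equation}\label{pi}
\pi_1(W_f)\cong G*G.
\end{equation}

\begin{lemma}\label{samezeta}
The forms $f_{\mathcal P}$ and $g_{\mathcal P}$ have the same zeta functions.
\end{lemma}

\begin{proof}
By Propositions \ref{zeta} and \ref{ribbon}, it is enough to show that the mod $2$ Betti numbers of $Z_f$ and $M_f^{\pm1}$ depend only on the abstract manifold $\Sigma$. This is clear for $Z_f\cong\Sigma\times S^1$.

The map $\theta\mapsto[(\epsilon f(\theta))^{1/d}:\theta]$ identifies $M_f^\epsilon$ with the quotient of $\{\epsilon f\geq0\}\cap S^m$ by the antipodal map on its boundary. Thus $M_f^{-1}$ is the double of $N$, that is $\Sigma\times S^2$. For $M_f^{+1}$ we get an exact sequence, with coefficients in $\Z/2$,
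$$\cdots\to H_j(\partial N)\xrightarrow{\ i_*+i'_*\ }H_j(W_f)\to H_j(M_f^{+1})\to H_{j-1}(\partial N)\to\cdots,$$
where $i$ is the inclusion and $i'=-i$. The Betti numbers of $W_f$ are given by Alexander duality. It remains to find the rank of $i_*+i'_*$.

This rank is zero for $j=0$. It is also zero for $j=m-1$, since the two boundary components of $W_f$ are homologous. For $0<j<m-1$, linking numbers identify $H_j(W_f)$ with
$$H^{m-1-j}(N)\oplus H^{m-1-j}(-N).$$
A cycle in $\partial N$ does not link $-N$, which lies in the opposite hemisphere. Moreover $H_j(\partial N)$ surjects onto the homology of the exterior of $N$ in $S^m$, by the Mayer--Vietoris sequence. So $i_*$ has the first summand as its image. By symmetry $i'_*$ takes values in the second summand and has the same kernel as $i_*$. The rank of $i_*+i'_*$ is therefore $\dim H^{m-1-j}(\Sigma)$.
\end{proof}

\begin{prop}\label{dichotomy}
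Let $\mathcal P$ be a Wirtinger presentation of $G$. The following are equivalent:
\begin{enumerate}
\item $G\cong\Z$;
\item $f_{\mathcal P}$ and $g_{\mathcal P}$ are conically equivalent;
\item $f_{\mathcal P}$ and $g_{\mathcal P}$ have homeomorphic zero sets.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). By Proposition \ref{ribbon}, isotopy extension and uniqueness of tubular neighbourhoods, a compactly supported diffeomorphism of $\R^m$ sends $\{f_{\mathcal P}\leq0\}$ onto $\{g_{\mathcal P}\leq0\}$. It extends to $\PP^m$ by the identity, and Proposition \ref{conical} gives (2). Clearly (2) implies (3).

Assume (3). By \eqref{pi}, the fundamental groups that occur in Lemma \ref{groups} are
$$G*G,\ \pi_1(U_r),\ \pi_1(U_r)\ \text{ for }f_{\mathcal P},\qquad \Z*\Z,\ \pi_1(U_r),\ \pi_1(U_r)\ \text{ for }g_{\mathcal P}.$$
Hence $G*G\cong\Z*\Z$. Then $G$ is a subgroup of a free group, so it is free. Its abelianisation is $\Z$, which gives (1).
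\end{proof}

\section{Classification of homogeneous singularities}\label{class}

We first fix the number of variables.

\begin{thm}\label{main}
Let $n\geq5$ and let $\sim$ be an admissible relation, for instance the blow-Nash or the blow-analytic equivalence. No algorithm decides whether $f\sim g$ for homogeneous polynomials $f,g\in\mathbb Q[x_1,\ldots,x_n]$. This remains true if $f$ and $g$ are assumed to have the same degree, an isolated complex singularity and the same zeta functions.
\end{thm}

In particular, the zeta functions cannot be completed into a full system of invariants by adding further series with computable coefficients.

\begin{cor}\label{noinv}
Let $n\geq5$.
\begin{enumerate}
\item Let $I_1,I_2,\ldots$ be integer valued invariants of the blow-Nash equivalence, or of the blow-analytic equivalence, such that $I_j(f)$ is computable from $j$ and $f$. Then there are inequivalent regular forms in $n$ variables on which the zeta functions and all the $I_j$ agree.
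\item No computable function of $d$ bounds the least complexity of a semi-algebraic homeomorphism $h$ with $f=g\circ h$, for blow-Nash equivalent regular forms $f,g$ of degree $d$ in $n$ variables.
\end{enumerate}
\end{cor}

Here the complexity of $h$ is measured by the number and the degrees of the polynomials that describe its graph.

\begin{proof}[Proof of Theorem \ref{main}]
The pair $(f_{\mathcal P},g_{\mathcal P})$ is computable from $\mathcal P$ and satisfies the additional assumptions, by Lemmas \ref{effective} and \ref{samezeta}. By Proposition \ref{dichotomy}, we have $f_{\mathcal P}\sim g_{\mathcal P}$ if and only if $\mathcal P$ defines an infinite cyclic group. This is undecidable by Lemma \ref{wirt}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{noinv}]
Suppose that (1) fails. Given $\mathcal P$, search simultaneously for a derivation of the equalities $x_i=x_0$ from its relations, and for an index $j$ with $I_j(f_{\mathcal P})\neq I_j(g_{\mathcal P})$. The first search succeeds exactly when $G\cong\Z$, and the second exactly when $G\not\cong\Z$. This contradicts Lemma \ref{wirt}.

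For (2), the existence of a germ of homeomorphism $h$ of given complexity with $f=g\circ h$ is a first order statement. A computable bound would thus decide the conditions of Proposition \ref{dichotomy}.
\end{proof}

We now fix the degree. Quadratic forms are classified by their signature. Undecidability appears in the next even degree.

\begin{thm}\label{quartic}
Let $\sim$ be an admissible relation. No algorithm decides whether $F\sim F'$ for regular forms $F,F'$ of degree four, the number of variables being part of the input.
\end{thm}

\begin{proof}
Take $n=5$, and let $f=f_{\mathcal P}$ and $g=g_{\mathcal P}$, of degree $d$. Embed the four-dimensional manifold $M_f^{+1}\subset\PP^5$ in $\PP^s$ by the Veronese map of odd degree $d+1$. Note that $s\geq10$.

The image is cut out by the quadrics of the Veronese variety and by the linear forms that correspond to the products $x_i(f-x_0^d)$. Multiplying the linear forms by all the coordinates, we get quadratic equations $q_1,\ldots,q_a$ whose differentials span the conormal space at each point. The function $\sum q_i^2/|y|^4$ on $\PP^s$ then has the image of $M_f^{+1}$ as a nondegenerate manifold of minima. Compute a positive rational number $\eta$ smaller than all its positive critical values, and put
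$$F=q_1^2+\cdots+q_a^2-\eta|y|^4.$$
This is a regular quartic form, and $\{F\leq0\}\subset\PP^s$ is a tubular neighbourhood of $M_f^{+1}$. Define $F'$ in the same way from $g$. We claim that $F\sim F'$ if and only if $G\cong\Z$. The theorem then follows from Lemma \ref{wirt}.

Assume $G\cong\Z$, and let $h$ be a conical equivalence between $f$ and $g$. The map $(x_0,x)\mapsto(x_0,h(x))$ induces a diffeomorphism $M_f^{+1}\to M_g^{+1}$ which preserves the tautological line bundles. The two resulting embeddings of $M_f^{+1}$ in $\PP^s$ classify the same line bundle, so they are homotopic. They are isotopic because $s\geq10$. Thus $F$ and $F'$ are conically equivalent by Proposition \ref{conical}.

Conversely, assume $F\sim F'$. Since the degree of the Veronese map is odd, the preimage of $M_f^{+1}$ in $S^s$ is homeomorphic to
$$D_f=\{f=x_0^d\}\cap S^5,$$
which is the double of $W_f$ along its boundary. The complement of $F^{-1}(0)$ in $S^s$ has two components. One retracts onto $D_f$, and the other is simply connected by general position. Lemma \ref{groups} gives $\pi_1(D_f)\cong\pi_1(D_g)$.

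The two boundary components of $W_g$ have the two factors of $\pi_1(W_g)=\Z*\Z$ as the images of their fundamental groups. By van Kampen's theorem $\pi_1(D_g)$ is free of rank three. On the other hand $W_f$ is a retract of $D_f$, so $\pi_1(D_f)$ contains $G$ by \eqref{pi}. Hence $G$ is free, and $G\cong\Z$.
\end{proof}

\section{Blow-Nash versus topological types}\label{versus}

The germs considered so far are distinguished by the topology of their zero sets. One could hope that the classification becomes decidable once the topological type is fixed. This fails for the simplest type.

\begin{thm}\label{flat}
Let $n\geq6$. Among the polynomial germs in $n$ variables that are equivalent to a coordinate function by a semi-algebraic homeomorphism, neither the blow-Nash equivalence nor the blow-analytic equivalence is decidable.
\end{thm}

\begin{rmk}
The germs used in the proof have a non-isolated singularity. We do not know whether the theorem holds for isolated singularities.
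\end{rmk}

\begin{proof}[Proof of Theorem \ref{flat}]
Let $f=f_{\mathcal P}$ and $g=g_{\mathcal P}$ be the forms of Lemma \ref{effective} in $n-1$ variables, and put
$$F(x,y)=y^3+y\,f(x)^2,\qquad F'(x,y)=y^3+y\,g(x)^2.$$
For each $x$, the function $F(x,\cdot)$ is an increasing bijection of $\R$. So $(x,y)\mapsto(x,F(x,y))$ is a semi-algebraic homeomorphism, which transforms $F$ into a coordinate function. The same holds for $F'$.

Assume $G\cong\Z$, and let $h$ be a conical equivalence between $f$ and $g$. Then $F=F'\circ(h\times\mathrm{id})$. The map $h\times\mathrm{id}$ lifts to a Nash automorphism of the blowing-up of the $y$-axis, and its Jacobian determinant is bounded away from zero. Hence $F$ and $F'$ are both blow-Nash and blow-analytically equivalent.

Conversely, assume that $F=F'\circ\phi$ for a homeomorphism $\phi$ such that $\phi$ and $\phi^{-1}$ are arc-analytic. A zero $a$ of $F$ is a regular point of $F$ if and only if there is an analytic arc $\gamma$ with $\gamma(0)=a$ and $F(\gamma(t))=t$. So $\phi$ preserves the zero sets and the critical points lying on them.

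Both zero sets are the hyperplane $\{y=0\}$. The critical points on it form the set $\{f=0\}$ for $F$ and the set $\{g=0\}$ for $F'$. The restriction of $\phi$ to this hyperplane thus shows that $f$ and $g$ have homeomorphic zero sets. By Proposition \ref{dichotomy} we get $G\cong\Z$, and Lemma \ref{wirt} completes the proof.
\end{proof}

\end{document}
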